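\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\T}{\mathsf T}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{problem}[proposition]{Problem}
\newtheorem*{claim}{Claim}
\newtheorem*{case}{Case}

\title[Countable compactness and small crowded subspaces]{Countably compact crowded spaces with no small crowded subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that consistently, for every cardinal $\kappa$, there is a crowded, zero-dimensional, sequentially compact space in which all subsets of size at most $\kappa$ are scattered. This gives a consistent negative answer to a 1981 problem of Juh\'asz and van Mill. Such spaces exist if $\bb=\cc$ and no inner model has a measurable cardinal, and also after iteratively adding $\omega_1$ Hechler reals to an arbitrary model. We further construct in {\sf ZFC} a crowded, zero-dimensional, countably compact space whose subsets of size less than $\cf(\cc)$ are scattered.
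\end{abstract}

\maketitle

\section{Introduction and notation}

Recall that a nonempty space is \emph{crowded} (or \emph{dense in itself}) if it has no isolated points, and that a space is \emph{scattered} if it has no crowded subspace. A space is \emph{countably compact} if each of its infinite subsets has an accumulation point, and \emph{sequentially compact} if each sequence in it has a convergent subsequence. All spaces in this paper are Hausdorff.

Every crowded compact space has a countable crowded subspace (see \cite{JvM}). M. G. Tka\v{c}enko asked whether the same is true of regular countably compact spaces. In 1981, I. Juh\'asz and J. van Mill showed that it is not:

\begin{theorem}[\cite{JvM}]\label{thm:JvM}
There is a crowded, regular, countably compact space all countable subsets of which are scattered.
\end{theorem}

They ended their paper by asking whether some larger cardinal can take the place of $\omega$.

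\begin{problem}[\cite{JvM}]\label{problem}
Is there a cardinal $\kappa$ such that every crowded, regular, countably compact space has a crowded subspace of size at most $\kappa$?
\end{problem}

S. Shelah and B. Tsaban \cite{ShTs} returned to the problem almost thirty years later. They showed that the answer is negative if regularity is dropped, and left the original question open.

\begin{theorem}[\cite{ShTs}]
If $\lambda^\omega=\lambda$, there is a crowded, sequentially compact Hausdorff space of size $\lambda$ in which every subset of size less than $\cf(\lambda)$ is scattered.
\end{theorem}

We are not aware of any later progress, even under additional axioms. In this article we obtain regular examples for all cardinals.

\begin{theorem}\label{thm:main}
Assume one of the following:
\begin{enumerate}
\item $\bb=\cc$ and there is no inner model with a measurable cardinal;
\item the universe is a generic extension by a finite support iteration of Hechler forcing of length $\omega_1$.
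\end{enumerate}
Then for every cardinal $\kappa$ there is a crowded, zero-dimensional, sequentially compact space in which every subset of size at most $\kappa$ is scattered.

Moreover, $\bb=\cc$ alone gives such a space for $\kappa=\cc$, and {\sf CH} alone gives one for each $\kappa<\aleph_\omega$.
\end{theorem}

By (1), Problem \ref{problem} has a negative answer under $V=L$, so the existence of $\kappa$ cannot be proved in {\sf ZFC}. Since the ground model in (2) is arbitrary, it cannot be proved from any consistent large cardinal axiom that is preserved by small forcing either. Without extra assumptions we show (Theorem \ref{thm:zfc}) that such a $\kappa$ would have to be at least $\cf(\cc)$. This improves Theorem \ref{thm:JvM} whenever $\cf(\cc)>\omega_1$.

We do not settle the problem in {\sf ZFC}: whether a positive answer is consistent remains open. Proposition \ref{prop:necessary} isolates one difficulty. A negative answer in {\sf ZFC} would produce a scattered, regular, countably compact space that maps onto the Cantor set, and we do not know how to obtain one without additional axioms.

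The building blocks of our spaces are the regular, locally countable, countably compact spaces, called \emph{good} by I. Juh\'asz, Zs. Nagy and W. Weiss \cite{JNW}. The use of a dominating function to add a limit point to such a space is familiar from E. van Douwen's constructions under $\bb=\cc$ \cite{vD}. The idea of adding many limit points at once, in stages governed by dominating reals, comes from the work of I. Juh\'asz, S. Shelah and L. Soukup \cite{JSS}, who obtained good spaces of every size $\lambda^\omega$ after adding $\omega_1$ such reals. We carry a continuous map through a construction of this kind (Theorem \ref{thm:extension}). This lets us build a long chain of good spaces, each a retract of the later ones. The retractions generate a crowded topology on the union without changing the topology of any small set.

\medskip

We write ${}^\omega\lambda$ for the set of functions from $\omega$ to $\lambda$, and $\lambda^\omega$ for its cardinality. For $f,g\in{}^\omega\omega$, $f\leq^*g$ means that $f(n)\leq g(n)$ for all but finitely many $n$, and \emph{bounded} always refers to this order. The least size of an unbounded set is $\bb$. It is a regular cardinal and $\omega_1\leq\bb\leq\cc$ (see \cite{Blass}). For a discrete space $D$, the points of $\beta D$ are the ultrafilters on $D$, the principal ones being identified with the points of $D$. If $p$ is an ultrafilter on $\omega$ and $y_n\in\beta D$ for $n\in\omega$, then
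$$p\text{-}\lim_n y_n=\{W\subseteq D:\{n:W\in y_n\}\in p\}.$$

\section{Chains of retractions and a \texorpdfstring{{\sf ZFC}}{ZFC} example}

In this section we describe the way in which all our examples are made crowded, and we give a first application.

\begin{definition}
A \emph{chain of retractions} of length $\theta$ consists of zero-dimensional spaces $X_\alpha$ $(\alpha<\theta)$ and continuous maps $r^\beta_\alpha:X_\beta\to X_\alpha$ $(\alpha\leq\beta<\theta)$ such that, whenever $\alpha\leq\beta\leq\gamma<\theta$:
\begin{enumerate}
\item $X_\alpha$ is a subspace of $X_\beta$ and $r^\beta_\alpha$ is the identity on $X_\alpha$;
\item $r^\beta_\alpha\circ r^\gamma_\beta=r^\gamma_\alpha$.
\end{enumerate}
\end{definition}

In this situation $r^\gamma_\alpha$ extends $r^\beta_\alpha$. Hence $r_\alpha=\bigcup_{\alpha\leq\beta<\theta}r^\beta_\alpha$ is a map from $X=\bigcup_{\alpha<\theta}X_\alpha$ onto $X_\alpha$, and $r_\alpha=r^\beta_\alpha\circ r_\beta$. The \emph{coarse topology} on $X$ is the least one that makes every $r_\alpha$ continuous.

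\begin{lemma}\label{lem:coarse}
The sets $r_\alpha^{-1}[U]$, where $\alpha<\theta$ and $U$ is clopen in $X_\alpha$, form a base of the coarse topology. This topology is Hausdorff and zero-dimensional, and it induces the original topology on each $X_\alpha$.
\end{lemma}

\begin{proof}
For $\alpha\leq\beta$ we have $r_\alpha^{-1}[U]=r_\beta^{-1}[(r^\beta_\alpha)^{-1}[U]]$. So the sets in question are closed under finite intersections and form a base of clopen sets. Any two points lie in some $X_\alpha$, and $r_\alpha$ fixes them, so they can be separated. Finally, if $\beta\geq\alpha$ and $U$ is clopen in $X_\beta$, then $r_\beta^{-1}[U]\cap X_\alpha=U\cap X_\alpha$. These traces are open in $X_\alpha$ and include all of its clopen sets.
\end{proof}

Our {\sf ZFC} example needs ultrafilters that keep away from each other's images. We obtain them by K. Kunen's method of independent matrices \cite{Kunen72,Kunen80}.

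\begin{lemma}\label{lem:ultrafilters}
There are free ultrafilters $p_\alpha$ $(\alpha<\cc)$ on $\omega$ with the following property. Let $\alpha<\cc$ and let $\mathcal Q\subseteq(\cc\setminus\{\alpha\})\times{}^\omega\omega$ have size less than $\cf(\cc)$. Then there is $P\in p_\alpha$ such that for every $(\beta,g)\in\mathcal Q$, if $g^{-1}[P]\in p_\beta$, then $g$ is constant on a member of $p_\beta$.
\end{lemma}

\begin{proof}
Fix sets $A_{\xi,i}\subseteq\omega$ $(\xi,i<\cc)$ such that $A_{\xi,i}\cap A_{\xi,j}$ is finite for $i\neq j$, and $A_\sigma=\bigcap_{\xi\in\dom\sigma}A_{\xi,\sigma(\xi)}$ is infinite for every finite partial function $\sigma$ from $\cc$ to $\cc$. (For instance, replace $\omega$ by the set of pairs $(n,f)$ with $f:{}^n2\to{}^n2$, and for $x,y\in{}^\omega2$ let $A_{x,y}=\{(n,f):f(x\upharpoonright n)=y\upharpoonright n\}$.) Say that a filter is \emph{independent outside} $J\subseteq\cc$ if all its members meet every $A_\sigma$ with $\dom\sigma\cap J=\emptyset$.

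Enumerate $\cc\times{}^\omega\omega$ as $((\beta_\eta,g_\eta):\eta<\cc)$, and let $(\alpha_\gamma:\gamma<\cc)$ list each element of $\cc$ cofinally often. In $\cc$ stages we enlarge filters $\mathcal F_\beta$ $(\beta<\cc)$ and a set $J$, so that every $\mathcal F_\beta$ is always independent outside $J$. We begin with the cofinite filters and $J=\emptyset$, and take unions at limits. Stage $\gamma$ adds at most $|\gamma|+\omega$ elements to $J$, so $|J|<\cc$ throughout the construction.

At stage $\gamma$ let $\alpha=\alpha_\gamma$. Choose $\xi\notin J$ and put it into $J$. Now go through the pairs $(\beta,g)=(\beta_\eta,g_\eta)$ with $\eta<\gamma$ and $\beta\neq\alpha$, one at a time.

\begin{case}
There are $B\in\mathcal F_\beta$, a finite $u\subseteq\cc$ and $\sigma$ with $\dom\sigma\cap J=\emptyset$ such that $B\cap A_\sigma\subseteq g^{-1}[\bigcup_{i\in u}A_{\xi,i}]$.
\end{case}

Add $A_\sigma$ to $\mathcal F_\beta$, add the elements of $\dom\sigma$ to $J$, and declare the elements of $u$ forbidden. Independence is preserved.

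\begin{case}
There are no such $B$, $u$ and $\sigma$.
\end{case}

Add $\omega\setminus g^{-1}[A_{\xi,i}]$ to $\mathcal F_\beta$ for all $i<\cc$. The hypothesis of this case says exactly that independence is preserved.

\smallskip

When all these pairs have been treated, fewer than $\cc$ indices have been forbidden at this stage. Choose an $i$ that is not forbidden and add $P_\gamma=A_{\xi,i}$ to $\mathcal F_\alpha$. This filter has not changed since the beginning of the stage, when $\xi$ was not in $J$, so it remains independent outside $J$.

At the end extend each $\mathcal F_\beta$ to an ultrafilter $p_\beta$. Given $\alpha$ and $\mathcal Q$, take $\gamma$ with $\alpha_\gamma=\alpha$ and $\mathcal Q\subseteq\{(\beta_\eta,g_\eta):\eta<\gamma\}$, and let $P=P_\gamma$. Suppose that $(\beta,g)\in\mathcal Q$ and $g^{-1}[P]\in p_\beta$. Then the first case occurred for this pair at stage $\gamma$. So $g$ maps a member of $p_\beta$ into the finite set $P\cap\bigcup_{i\in u}A_{\xi,i}$, and hence it is constant on a member of $p_\beta$.
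\end{proof}

\begin{proposition}\label{prop:betaD}
Let $D$ be an infinite discrete space of size at most $\cc$. There is a countably compact space $X$ with $D\subseteq X\subseteq\beta D$ and $|X|\leq\cc$ such that:
\begin{enumerate}
\item every point of $X$ is in the closure of a countable subset of $D$;
\item every subset of $X$ of size less than $\cf(\cc)$ is scattered.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(p_\alpha:\alpha<\cc)$ be given by Lemma \ref{lem:ultrafilters}. We define points $x_\alpha$ by recursion and let $X=D\cup\{x_\alpha:\alpha<\cc\}$. At step $\alpha$ we are given an infinite set $B_\alpha\subseteq D\cup\{x_\gamma:\gamma<\alpha\}$. Since $\cc^\omega=\cc$ and $\cf(\cc)>\omega$, the usual bookkeeping ensures that every countably infinite subset of $X$ is some $B_\alpha$. Choose points $y^\alpha_n\in B_\alpha$ and pairwise disjoint sets $O^\alpha_n\in y^\alpha_n$ $(n\in\omega)$, and let
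$$x_\alpha=p_\alpha\text{-}\lim_n y^\alpha_n.$$
Then $x_\alpha$ is a free ultrafilter and an accumulation point of $B_\alpha$. So $X$ is countably compact, and (1) follows by induction.

Call $\Gamma\subseteq\cc$ \emph{closed} if for all $\alpha\in\Gamma$ and $n\in\omega$, either $y^\alpha_n\in D$ or $y^\alpha_n=x_\gamma$ for some $\gamma\in\Gamma\cap\alpha$. Every subset of $\cc$ of size less than $\cf(\cc)$ is contained in a closed set of size less than $\cf(\cc)$.

\begin{claim}
Let $\Gamma$ be closed and $|\Gamma|<\cf(\cc)$. For each $\alpha\in\Gamma$ there is $T_\alpha\in x_\alpha$ such that $T_\alpha\notin x_\beta$ whenever $\alpha<\beta\in\Gamma$.
\end{claim}

\begin{proof}[Proof of the claim]
We use induction on $\alpha$. Let $V_n=\{y^\alpha_n\}$ if $y^\alpha_n\in D$. Otherwise let $V_n=T_\gamma\cap O^\alpha_n$, where $\gamma\in\Gamma\cap\alpha$ and $y^\alpha_n=x_\gamma$. The sets $V_n$ are pairwise disjoint, $V_n\in y^\alpha_n$, and $V_n\notin x_\beta$ whenever $\alpha<\beta\in\Gamma$.

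For $\beta\in\Gamma\setminus\{\alpha\}$ let $g_\beta(k)$ be the $n$ with $V_n\in y^\beta_k$ if there is one, and $0$ otherwise. Apply Lemma \ref{lem:ultrafilters} to the pairs $(\beta,g_\beta)$ to get $P\in p_\alpha$, and let $T_\alpha=\bigcup_{n\in P}V_n$. Then $T_\alpha\in x_\alpha$. It is enough to prove the following, by induction on $\beta\in\Gamma\setminus\{\alpha\}$:
\begin{equation}\tag{$*$}
\text{if $T_\alpha\in x_\beta$, then $V_n\in x_\beta$ for some $n\in P$.}
\end{equation}
Suppose that $T_\alpha\in x_\beta$. The points $y^\beta_k$ are distinct, so the set
$$K=\{k:T_\alpha\in y^\beta_k\text{ and }y^\beta_k\neq x_\alpha\}$$
belongs to $p_\beta$. For $k\in K$, the point $y^\beta_k$ is either in $D$ or equal to $x_\gamma$ for some $\gamma\in(\Gamma\cap\beta)\setminus\{\alpha\}$. In both cases $V_n\in y^\beta_k$ for some $n\in P$, and this $n$ is $g_\beta(k)$. Thus $g_\beta^{-1}[P]\in p_\beta$. By the choice of $P$, the function $g_\beta$ has a constant value $n\in P$ on a subset of $K$ that belongs to $p_\beta$. Then $V_n\in x_\beta$, which proves $(*)$.
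\end{proof}

Now let $A\subseteq X$ be nonempty and of size less than $\cf(\cc)$. If $A$ meets $D$, it has an isolated point. Otherwise $A\subseteq\{x_\beta:\beta\in\Gamma\}$ for some $\Gamma$ as in the claim. If $\alpha$ is the least element of $\Gamma$ with $x_\alpha\in A$, then $T_\alpha$ shows that $x_\alpha$ is isolated in $A$. This proves (2).
\end{proof}

\begin{theorem}\label{thm:zfc}
There is a crowded, zero-dimensional, countably compact space of size at most $\cc$ in which every subset of size less than $\cf(\cc)$ is scattered.
\end{theorem}

\begin{proof}
Let $\theta=\cf(\cc)$ and give $D=[\theta]^{<\omega}$ the discrete topology. For $\alpha<\theta$ let $Z_\alpha$ be the closure of $[\alpha]^{<\omega}$ in $\beta D$. For $\alpha\leq\gamma<\theta$ let $r^\gamma_\alpha:Z_\gamma\to Z_\alpha$ be the continuous extension of the map $s\mapsto s\cap\alpha$. This is a chain of retractions.

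Take $X$ from Proposition \ref{prop:betaD}. By (1), $X\subseteq\bigcup_{\alpha<\theta}Z_\alpha$. Let $\tau$ be the restriction to $X$ of the coarse topology of this union. By Lemma \ref{lem:coarse}, $\tau$ is zero-dimensional and agrees with the topology of $\beta D$ on each $X\cap Z_\alpha$. In the latter topology $X\cap Z_\alpha$ is closed in $X$, hence countably compact. Every subset of $X$ of size less than $\theta$ is contained in some $X\cap Z_\alpha$. So $(X,\tau)$ is countably compact and all such subsets are scattered in it.

Finally, let $U$ be a nonempty clopen subset of $Z_\alpha$ and pick $s\in U\cap[\alpha]^{<\omega}$. Then $X\cap r_\alpha^{-1}[U]$ contains both $s$ and $s\cup\{\alpha\}$. Hence $(X,\tau)$ is crowded.
\end{proof}

The next observation shows that examples for $\kappa\geq\cc$ have to be of a different kind.

\begin{proposition}\label{prop:necessary}
Let $X$ be a crowded, regular, countably compact space in which every subset of size at most $\cc$ is scattered. Then $X$ is sequentially compact, and it has a scattered countably compact subspace that maps continuously onto ${}^\omega2$.
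\end{proposition}

\begin{proof}
In a countably compact space, every set of size at most $\cc$ is contained in a countably compact subspace of size at most $\cc$: add accumulation points $\omega_1$ times. Given an injective sequence in $X$, take such a subspace $Y$ containing it. The set $A$ of accumulation points of the sequence in $Y$ is nonempty and scattered. So there is $y\in A$ with a closed neighborhood $N$ such that $N\cap A=\{y\}$. The terms of the sequence that lie in $N$ converge to $y$.

Next choose nonempty open sets $U_s$ $(s\in{}^{<\omega}2)$ such that $\overline{U_{s^\frown0}}$ and $\overline{U_{s^\frown1}}$ are disjoint subsets of $U_s$. The closed set $F=\bigcap_n\bigcup_{|s|=n}\overline{U_s}$ has a natural continuous map to ${}^\omega2$, which is onto by countable compactness. Pick a point in each fiber, and take a countably compact subspace of $F$ of size $\cc$ containing these points.
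\end{proof}

\section{Existence of tame filtrations}

In this section we formulate the combinatorial principle behind Theorem \ref{thm:main} and give sufficient conditions for it. For $a,b\in{}^\omega\lambda$ let
$$E(a,b)=\{(i,j)\in\omega\times\omega:a(i)=b(j)\}.$$

\begin{definition}
A set $S\subseteq{}^\omega\lambda$ is \emph{tame} if $\{F(E(a,b)):a,b\in S\}$ is bounded for every Borel function $F:\mathcal P(\omega\times\omega)\to{}^\omega\omega$. A \emph{tame filtration} of ${}^\omega\lambda$ is a $\subseteq$-increasing sequence $(S_\xi:\xi<\bb)$ of tame sets with union ${}^\omega\lambda$. We write $\T(\lambda)$ if there is one.
\end{definition}

Note that $S$ is tame as soon as $\{E(a,b):a,b\in S\}$ has size less than $\bb$. In particular, $\bb=\cc$ implies $\T(\cc)$: take the initial segments of an enumeration of ${}^\omega\cc$ in type $\cc$.

Recall that $\mathcal K\subseteq[\lambda]^\omega$ is a \emph{cofinal Kurepa family} if every countable set $A\subseteq\lambda$ is contained in a member of $\mathcal K$ and has only countably many traces $A\cap K$ with $K\in\mathcal K$. The following facts can be found in \cite[Section 2]{Brian}; the constructions are presented by S. Todor\v{c}evi\'c in \cite[Chapter 7]{Walks}.

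\begin{theorem}[\cite{Walks,Brian}]\label{thm:kurepa}
Let $\lambda$ be an uncountable cardinal. If $\lambda<\aleph_\omega$, or if there is no inner model with a measurable cardinal, then there is a cofinal Kurepa family in $[\lambda]^\omega$.
\end{theorem}

\begin{proposition}\label{prop:kurepa}
If $\bb=\cc$ and there is a cofinal Kurepa family $\mathcal K\subseteq[\lambda]^\omega$, then $\T(\lambda)$ holds.
\end{proposition}

\begin{proof}
Write the set $H(\omega_1)$ of hereditarily countable sets as an increasing union of sets $M_\xi$ $(\xi<\cc)$ of size less than $\cc$. For $a\in{}^\omega\lambda$ choose $K_a\in\mathcal K$ with $\ran a\subseteq K_a$, and let $\pi_a$ be the increasing bijection from $K_a$ onto its order type. Put $a$ into $S_\xi$ if
$$\pi_a\circ a\in M_\xi\quad\text{and}\quad\pi_a[K_a\cap K]\in M_\xi\text{ for all }K\in\mathcal K.$$
For a fixed $a$ this involves only countably many elements of $H(\omega_1)$. So the increasing sequence $(S_\xi:\xi<\cc)$ covers ${}^\omega\lambda$.

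Let $a,b\in S_\xi$, $A=\pi_a[K_a\cap K_b]$ and $B=\pi_b[K_a\cap K_b]$. The unique increasing bijection $\varphi:A\to B$ is the restriction of $\pi_b\circ\pi_a^{-1}$. Therefore $a(i)=b(j)$ if and only if
$$\pi_a(a(i))\in A\quad\text{and}\quad\varphi(\pi_a(a(i)))=\pi_b(b(j)).$$
So $E(a,b)$ is determined by $\pi_a\circ a$, $\pi_b\circ b$, $A$ and $B$, all of which belong to $M_\xi$. There are fewer than $\cc=\bb$ possibilities for it, and hence $S_\xi$ is tame.
\end{proof}

The next proposition needs no assumption on the ground model. Its model is of the kind used in \cite{JSS}.

\begin{proposition}\label{prop:hechler}
Let $G$ be generic over $V$ for the finite support iteration of Hechler forcing of length $\omega_1$. Then $\T(\lambda)$ holds in $V[G]$ for every infinite cardinal $\lambda$.
\end{proposition}

\begin{proof}
Let $V_\xi$ denote the extension by the first $\xi$ steps. The iteration is c.c.c., so every $\omega$-sequence of ordinals in $V[G]$ belongs to some $V_\xi$ with $\xi<\omega_1$. The $\xi$-th Hechler real bounds ${}^\omega\omega\cap V_\xi$. It follows that $\bb=\omega_1$ in $V[G]$, and that the sets $S_\xi={}^\omega\lambda\cap V_\xi$ form an increasing cover of ${}^\omega\lambda$.

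Fix $\xi<\omega_1$ and a Borel function $F$. A code for $F$ belongs to $V_\eta$ for some $\eta$ with $\xi\leq\eta<\omega_1$. By absoluteness, $F(E(a,b))\in V_\eta$ for all $a,b\in S_\xi$. So these functions are bounded by the $\eta$-th Hechler real.
\end{proof}

\section{Spaces with no small crowded subspaces}

Here we prove Theorem \ref{thm:main}. We use the following standard facts without further mention. Countable compact spaces are metrizable, zero-dimensional and scattered. So a space in which every point has a countable compact neighborhood is first countable and scattered, and it has a base of countable compact open sets. Such a space is good if and only if it is countably compact, and then it is sequentially compact. A countably compact subspace of a first countable space is closed.

The main step is an extension theorem for good spaces.

\begin{theorem}\label{thm:extension}
Assume that $\lambda$ is infinite, $\lambda^\omega=\lambda$ and $\T(\lambda)$ holds. Let $Y$ be the topological sum of good spaces $Y_m$ $(m\in\omega)$, with $|Y|\leq\lambda$. Let $Z$ be a first countable, sequentially compact space and let $g:Y\to Z$ be continuous. Then there are a good space $Y^+$ of size at most $\lambda$, containing $Y$ as an open subspace, and a continuous map $g^+:Y^+\to Z$ extending $g$.
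\end{theorem}

Before proving it, we show how it yields the examples.

\begin{theorem}\label{thm:example}
Assume that $\lambda$ is infinite, $\lambda^\omega=\lambda$ and $\T(\lambda)$ holds. Then there is a crowded, zero-dimensional, sequentially compact space of size $\lambda^+$ in which every subset of size at most $\lambda$ is scattered.
\end{theorem}

\begin{proof}
We construct a chain of retractions of length $\lambda^+$ such that each $X_\alpha$ is a good space of size at most $\lambda$ and is open in every later $X_\beta$. Being countably compact, $X_\alpha$ is then also closed in $X_\beta$.

Let $X_0$ be a single point. Let $X_{\alpha+1}$ be the topological sum of $X_\alpha$ and a disjoint copy $\{x':x\in X_\alpha\}$ of it. Put $r^{\alpha+1}_\alpha(x')=r^{\alpha+1}_\alpha(x)=x$, and define the other retractions by composition.

Let $\delta<\lambda^+$ be a limit ordinal. Give $Y=\bigcup_{\alpha<\delta}X_\alpha$ the topology in which every $X_\alpha$ is an open subspace. (At this point we do not use the coarse topology.) Then $Y$ is a Hausdorff space of size at most $\lambda$ in which every point has a countable compact neighborhood. For $\alpha<\delta$ the map $q_\alpha=\bigcup_{\alpha\leq\beta<\delta}r^\beta_\alpha:Y\to X_\alpha$ is continuous, because the sets $X_\beta$ form an open cover of $Y$.

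\begin{case}
$\cf(\delta)>\omega$.
\end{case}

Every countable subset of $Y$ lies in some $X_\alpha$, so $Y$ is good. Let $X_\delta=Y$ and $r^\delta_\alpha=q_\alpha$.

\begin{case}
$\cf(\delta)=\omega$.
\end{case}

Let $(\alpha_m:m\in\omega)$ be increasing and cofinal in $\delta$. Then $Y$ is the topological sum of the good spaces $Y_0=X_{\alpha_0}$ and $Y_{m+1}=X_{\alpha_{m+1}}\setminus X_{\alpha_m}$. The inverse limit
$$Z=\Big\{t\in\prod_{m\in\omega}X_{\alpha_m}:r^{\alpha_{m+1}}_{\alpha_m}(t(m+1))=t(m)\text{ for all }m\Big\}$$
is closed in a countable product of first countable, sequentially compact spaces, so it has these two properties. Define $g:Y\to Z$ by $g(y)(m)=q_{\alpha_m}(y)$, and take $Y^+$ and $g^+$ from Theorem \ref{thm:extension}. Let $X_\delta=Y^+$, and for $\alpha<\delta$ let
$$r^\delta_\alpha(x)=r^{\alpha_m}_\alpha\big(g^+(x)(m)\big),\quad\text{where }\alpha\leq\alpha_m.$$
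By the definition of $Z$ this does not depend on $m$. The map $r^\delta_\alpha$ is continuous and extends $q_\alpha$, so it is the identity on $X_\alpha$. Also $r^\beta_\alpha\circ r^\delta_\beta=r^\delta_\alpha$ for $\alpha\leq\beta<\delta$. This completes the recursion.

\smallskip

Give $X=\bigcup_{\alpha<\lambda^+}X_\alpha$ the coarse topology. Clearly $|X|=\lambda^+$. By Lemma \ref{lem:coarse}, $X$ is zero-dimensional and each $X_\alpha$ is a subspace of $X$. Every subset of $X$ of size at most $\lambda$ is contained in some $X_\alpha$, which is scattered and sequentially compact. So all such subsets are scattered, and $X$ is sequentially compact.

Finally, let $U\subseteq X_\alpha$ be clopen and $x\in U$. Then $r_\alpha^{-1}[U]$ contains both $x$ and its copy $x'\in X_{\alpha+1}\setminus X_\alpha$. Hence $X$ is crowded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\kappa$ is infinite. Let $\lambda=\kappa^\omega$, so that $\lambda^\omega=\lambda\geq\kappa$. By Theorem \ref{thm:example} it suffices to check $\T(\lambda)$. Under (1) this follows from Theorem \ref{thm:kurepa} and Proposition \ref{prop:kurepa}. Under (2) it follows from Proposition \ref{prop:hechler}. If $\kappa=\cc=\bb$, then $\lambda=\cc$, and we have noted that $\T(\cc)$ holds. If {\sf CH} holds and $\kappa<\aleph_\omega$, then $\lambda<\aleph_\omega$, so Theorem \ref{thm:kurepa} and Proposition \ref{prop:kurepa} apply again.
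\end{proof}

It remains to prove the extension theorem. We add limit points in $\bb$ stages, using a maximal almost disjoint family of closed discrete sequences at each stage. Tameness provides a single function that separates all the new points from each other and from the old ones.

\begin{proof}[Proof of Theorem \ref{thm:extension}]
We may assume that $Y\subseteq\lambda$ and $|\lambda\setminus Y|=\lambda$. As $\bb\leq\cc\leq\lambda$, we can partition $\lambda\setminus Y$ into sets $L_\xi$ $(\xi<\bb)$ of size $\lambda$. Identifying $\omega^3$ with $\omega$, fix a tame filtration $(S_\xi:\xi<\bb)$ of the set of all functions $a:\omega^3\to\lambda$. For such a function write
$$y^a_n=a(n,0,0),\qquad C_a=\{y^a_n:n\in\omega\},\qquad U^a_{n,k}=\{a(n,k,l):l\in\omega\}.$$
Given two such functions $a,b$ and $d\in{}^\omega\omega$, define, with the convention $\min\emptyset=0$,
\begin{align*}
u_{ab}(n)&=\min\{k:U^a_{n,k}\cap C_b=\emptyset\},\\
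v_{ab}(n)&=\min\{k:U^a_{n,k}\cap U^b_{m,u_{ba}(m)}=\emptyset\text{ for all }m\leq n\text{ with }y^b_m\notin C_a\},\\
w^d_{ab}(n)&=\min\{k:U^a_{n,k}\cap U^b_{m,d(m)}=\emptyset\text{ for all }m\in\omega\}.
\end{align*}
For a fixed $d$, each of $u_{ab}$, $v_{ab}$ and $w^d_{ab}$ is a Borel function of $E(a,b)$. A union of fewer than $\bb$ bounded sets is bounded. So we can recursively choose $d_\xi\in{}^\omega\omega$ $(\xi<\bb)$ such that
\begin{equation}\tag{$**$}
u_{ab},\ v_{ab},\ w^{d_\eta}_{ab}\leq^*d_\xi\quad\text{for all }a,b\in S_\xi\text{ and }\eta<\xi.
\end{equation}

We construct spaces $W_\xi$ and continuous maps $h_\xi:W_\xi\to Z$ for $\xi\leq\bb$ such that:
\begin{enumerate}
\item $W_0=Y$, $h_0=g$ and $W_\xi\subseteq Y\cup\bigcup_{\eta<\xi}L_\eta$;
\item if $\eta<\xi$, then $W_\eta$ is an open subspace of $W_\xi$ and $h_\eta\subseteq h_\xi$;
\item $W_\xi$ is Hausdorff and each of its points has a countable compact neighborhood.
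\end{enumerate}
Note that these conditions make every $Y_m$ clopen in $W_\xi$. At a limit ordinal we take the union of the earlier spaces, with each of them as an open subspace, and the union of the earlier maps. This preserves (1)--(3).

Say that $a:\omega^3\to\lambda$ is \emph{admissible at $\xi$} if the following hold:
\begin{enumerate}[label=(\alph*)]
\item the points $y^a_n$ are distinct and $C_a$ is a closed discrete subset of $W_\xi$;
\item for each $n$, the sets $U^a_{n,k}$ $(k\in\omega)$ form a decreasing base of compact open neighborhoods of $y^a_n$ in $W_\xi$, and the sets $U^a_{n,0}$ $(n\in\omega)$ are pairwise disjoint;
\item each $Y_m$ meets only finitely many of the sets $U^a_{n,0}$;
\item there is $t_a\in Z$ such that every neighborhood of $t_a$ contains $h_\xi[U^a_{n,0}]$ for all but finitely many $n$.
\end{enumerate}

Suppose that $W_\xi$ and $h_\xi$ have been defined. Let $\mathcal A_\xi$ be a family of elements of $S_\xi$ that are admissible at $\xi$, maximal with respect to the property that $C_a\cap C_b$ is finite for distinct $a,b\in\mathcal A_\xi$. Since $|\mathcal A_\xi|\leq\lambda^\omega=\lambda$, we can choose distinct points $z_a\in L_\xi$ for $a\in\mathcal A_\xi$. Put
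$$V^a_n=U^a_{n,d_\xi(n)}\quad\text{and}\quad N_a(j)=\{z_a\}\cup\bigcup_{n\geq j}V^a_n.$$
Let $W_{\xi+1}=W_\xi\cup\{z_a:a\in\mathcal A_\xi\}$. As a base we take the open subsets of $W_\xi$ together with the sets $N_a(j)$. Each $N_a(j)$ is countable and compact, and the sequence $(y^a_n:n\in\omega)$ converges to $z_a$. In particular $a$ is not admissible at any later stage, so the notation is unambiguous. Extend $h_\xi$ by $h_{\xi+1}(z_a)=t_a$. By (d), the map $h_{\xi+1}$ is continuous.

The next two claims show that $W_{\xi+1}$ is Hausdorff.

\begin{claim}
If $a\in\mathcal A_\xi$ and $x\in W_\xi$, then some neighborhood of $x$ is disjoint from some $N_a(j)$.
\end{claim}

We need a neighborhood of $x$ in $W_\xi$ that meets only finitely many $V^a_n$. If $x\in Y_m$, then $Y_m$ is one, by (c). Otherwise $x=z_b$ for some $\eta<\xi$ and $b\in\mathcal A_\eta$. The set $N_b(0)$ is compact and open in $W_\xi$. By (a), $y^a_n\notin N_b(0)$ for all but finitely many $n$. For each such $n$ some $U^a_{n,k}$ is disjoint from $N_b(0)$, so the set in the definition of $w^{d_\eta}_{ab}(n)$ is nonempty. Both $a$ and $b$ belong to $S_\xi$. Hence by $(**)$, for all but finitely many $n$, the set $V^a_n$ is disjoint from
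$$\bigcup_{m\in\omega}U^b_{m,d_\eta(m)}=N_b(0)\setminus\{z_b\}.$$
At most one $V^a_n$ contains $z_b$. So $N_b(0)$ is the required neighborhood.

\begin{claim}
If $a,b\in\mathcal A_\xi$ are distinct, then $N_a(j)\cap N_b(j)=\emptyset$ for some $j$.
\end{claim}

The set $C_a$ is closed in $W_\xi$. So if $y^b_m\notin C_a$, then $U^b_{m,u_{ba}(m)}$ is a compact set disjoint from $C_a$. It follows that the set in the definition of $v_{ab}(n)$ is nonempty for every $n$. The same holds with $a$ and $b$ interchanged. Using $(**)$ and the finiteness of $C_a\cap C_b$, choose $j$ such that for all $n\geq j$ we have $y^a_n\notin C_b$, $y^b_n\notin C_a$ and
$$d_\xi(n)\geq\max\{u_{ab}(n),u_{ba}(n),v_{ab}(n),v_{ba}(n)\}.$$
If $j\leq m\leq n$, then
$$V^a_n\cap V^b_m\subseteq U^a_{n,v_{ab}(n)}\cap U^b_{m,u_{ba}(m)}=\emptyset.$$
The case $j\leq n\leq m$ is symmetric. This proves the claim and completes the construction.

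\smallskip

Let $Y^+=W_\bb$ and $g^+=h_\bb$. In view of (1)--(3), only the following is left.

\begin{claim}
$Y^+$ is countably compact.
\end{claim}

Suppose that $Y^+$ has an infinite closed discrete subset. Since $Z$ is sequentially compact, this set contains distinct points $y_n$ $(n\in\omega)$ such that $g^+(y_n)$ converges to some $t\in Z$. Let $\{O_i:i\in\omega\}$ be a base of open neighborhoods of $t$. Recursively choose countable compact open neighborhoods $U_n$ of $y_n$ such that:
\begin{itemize}
\item $U_n$ contains no $y_l$ with $l\neq n$, and is disjoint from $U_l$ for $l<n$;
\item $U_n\cap Y_m=\emptyset$ whenever $m\leq n$ and $y_n\notin Y_m$;
\item $g^+[U_n]\subseteq O_i$ whenever $i\leq n$ and $g^+(y_n)\in O_i$.
\end{itemize}
Extend each $U_n$ to a decreasing base of compact open neighborhoods of $y_n$, and enumerate these sets. We obtain $a:\omega^3\to\lambda$ with $y^a_n=y_n$ and $U^a_{n,0}=U_n$. Each $Y_m$ is countably compact, so it contains only finitely many $y_n$. It follows that $a$ is admissible at $\bb$, with $t_a=t$.

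Since $\bb$ is regular and uncountable, there is $\xi<\bb$ such that $a\in S_\xi$ and $\ran a\subseteq W_\xi$. As $W_\xi$ is an open subspace of $Y^+$, the function $a$ is admissible at $\xi$. By maximality, there is $b\in\mathcal A_\xi$, possibly $a$ itself, such that $C_a\cap C_b$ is infinite. Then $z_b$ is an accumulation point of $C_a$ in $Y^+$, a contradiction.
\end{proof}

\end{document}
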